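# Nearly Optimal Query Bounds for Unknown Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider exchange markets with $m$ goods and the weak gross substitutes (WGS) property that can be observed only through aggregate demand. Suppose some equilibrium has all prices in $[1,2^{D_1}]$. We give a randomized polynomial-time algorithm that finds prices within a factor $1+\varepsilon$ of an *exact* equilibrium using $O(m\log(D_1/\varepsilon)+m\log^2 m)$ queries. It needs no bound on the derivatives of demand. For $D_1/\varepsilon\ge(2m)^{20}$ we prove a lower bound of $\Omega(m\log(D_1/\varepsilon)/\log m)$ queries.

We also give a deterministic ascending-price algorithm that reaches a $(1+\varepsilon)$-approximate equilibrium in $O(m^3\log(m/\varepsilon))$ rounds, with no assumption on equilibrium prices. The algorithm of Bei, Garg and Hoefer has a bound of $O(D_1m^7\log m+m^3\log(1/\varepsilon))$ rounds. For spending constraint utilities, both of our algorithms find exact equilibrium prices from demand queries alone, however ties are broken. This answers a question of those authors.

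## 1 Introduction

Someone who sets prices in a market rarely knows the traders' utilities or endowments. What can be observed is the total demand at the posted prices. The cost of finding an equilibrium is then measured by the number of price vectors that must be tried.

For WGS markets, polynomially many queries suffice. Codenotti, Pemmaraju and Varadarajan [5] showed this with the ellipsoid method, and Bei, Garg and Hoefer [1] with a simple ascending-price process. Both results assume bounded prices and bounded derivatives of demand. Both return prices with small excess demand, and such prices can be far from every equilibrium. This leaves two questions. How many queries are really needed, and which of the assumptions matter?

In this paper we determine the number of queries up to logarithmic factors. We also show that the derivative bound is not needed to locate an exact equilibrium, and that the price bound is not needed to make excess demand small.

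### 1.1 Model and Notation

**Markets.** The set of goods is $G=\{1,\dots,m\}$ with $m\ge2$, and every good has unit supply. At positive prices $p$, each agent spends the value of her endowment on a most preferred bundle. The *excess demand* $z_j$ is the total demand for good $j$ minus one. The *surplus* is $s_j=p_jz_j$.

Let $\mathcal S(p)$ be the set of surplus vectors that can occur at $p$. We use the following standard properties:

- $\mathcal S(p)$ is nonempty and convex, and $\mathcal S$ has a closed graph.
- $\mathcal S(\lambda p)=\lambda\mathcal S(p)$ for $\lambda>0$.
- Every $s\in\mathcal S(p)$ satisfies $s\ge-p$ and $\sum_js_j=0$.

Prices $p$ are an *equilibrium* if $0\in\mathcal S(p)$. They are a *$(1+\varepsilon)$-approximate equilibrium* if $z_j\le\varepsilon$ for all $j$. Throughout, $0<\varepsilon<1$. The two assumptions of [1] are as follows.

**(A1)** Some equilibrium lies in $[1,2^{D_1}]^m$, where $D_1\ge1$.

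**(A2)** Demand is unique and continuous, and $|\partial s_i/\partial p_j|<2^{D_2}$ on this box, where $D_2\ge0$.

**Top sets.** Logarithms have base 2 and act coordinatewise. For a vector $y$, write $y(T)=\sum_{j\in T}y_j$, and call $\operatorname{sp}(y)=\max_jy_j-\min_jy_j$ its *spread*. A nonempty proper subset $T$ of the coordinates is a *top set* of $y$ if its *gap* $\min_{j\in T}y_j-\max_{j\notin T}y_j$ is positive. If the entries of $f$ sum to zero, summation by parts gives

$$\langle f,y\rangle=\sum_{T\text{ top set of }y}\operatorname{gap}(T)\,f(T).\tag{1}$$

**Substitutes.** A demand function is *WGS* if raising some prices never lowers the demand for a good whose price is unchanged. To allow ties, we work with the following consequence of WGS.

**(C)** Let $s\in\mathcal S(p)$ and $s'\in\mathcal S(p')$, and let $T$ be a top set of $\log p'-\log p$. Then $s'(T)\ge0$ implies $s(T)\ge0$.

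Taking complements shows that, in the same situation, $s(T)\le0$ implies $s'(T)\le0$.

**Claim 1.1.** *Every WGS market with unique demand satisfies (C).*

*Proof.* Scale $p'$ so that $p'_j>p_j$ on $T$ and $p'_j<p_j$ elsewhere. Let $s''$ be the surplus at the coordinatewise minimum of $p$ and $p'$. By WGS, $s''\le s$ on $T$ and $s''\le s'$ outside $T$. Hence $0=s''(G)\le s(T)-s'(T)$. ∎

Linear and spending constraint markets also satisfy (C), by Claim 5.1.

**Oracles.** An *exact oracle* returns an arbitrary element of $\mathcal S(p)$. An *approximate oracle* returns the surplus up to a requested additive error. Running times count an oracle call as one step.

### 1.2 Results and Contribution

Under (A1) and (A2), the main theorem of [1] finds a $(1+\varepsilon)$-approximate equilibrium with

$$O\Big(\big(D_1m^7\log m+m^3\log\tfrac1\varepsilon\big)\big(D_1+D_2+\log\tfrac m\varepsilon\big)\Big)$$

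approximate queries. In Section 2 we reduce this to

$$O\Big(m^3\log\tfrac m\varepsilon\,\big(D_2+\log\tfrac m\varepsilon\big)\Big)$$

with an ascending algorithm of the same kind and the same oracle (Theorem 2.1). Assumption (A1) is no longer required. A variant handles discontinuous demand.

Our main result is Theorem 3.1. Under (C) and (A1) alone,

$$O\big(m\log(D_1/\varepsilon)+m\log^2m\big)$$

exact queries suffice to approximate every price of the least equilibrium within a factor $1+\varepsilon$. The parameter $D_2$ disappears, and the dependence on $D_1$ becomes logarithmic.

Section 4 shows that this is optimal up to a factor $O(\log m)$ once $\log(D_1/\varepsilon)$ exceeds a constant times $\log^2m$. It also proves a lower bound of $\Omega(m(D_2+\log(1/\varepsilon))/\log m)$ for the original problem of [1].

For spending constraint markets, [1] uses an oracle that coordinates tie-breaking across agents, and reads the utilities in a final rounding step. Removing these two requirements is posed there as an open problem. Theorem 5.1 removes both.

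Two gaps remain. We do not close the logarithmic gap between the upper and lower bounds. Also, the nearly optimal algorithm is a randomized cutting-plane method, while our ascending algorithm is cubic in $m$.

### 1.3 Related Work

Raising the prices above a gap in the surpluses, and measuring progress by a convex potential, goes back to [6, 8, 1]. Charging the growth of the potential to the product of the prices follows Duan, Garg and Mehlhorn [7]. The way we keep prices bounded resembles the auxiliary agent of Codenotti, McCune and Varadarajan [4].

Among later work, the WGS auction of Garg, Husić and Végh [13] uses individual demands and takes time polynomial in $1/\varepsilon$. Garg and Végh [14] solve explicitly given linear markets in strongly polynomial time. Paes Leme and Wong [16] use a nearly linear number of aggregate queries for indivisible gross substitutes with quasi-linear utilities, a model without income effects.

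A faster cutting-plane method can replace the ellipsoid method in [5]. The new point of Theorem 3.1 is that nearly linearly many queries control the *distance to an exact equilibrium*, with no smoothness or conditioning parameter. Recent algorithms for nonexpansive maps, such as [3, 11], guarantee a small residual instead.

We choose query points as Bertsimas and Vempala [2] do. Contracting variables inside a cutting-plane method is familiar from submodular minimization [15, 10]. The lattice structure of equilibrium prices is classical [17, 12], and we derive the form we need from (C). A lower bound of the same shape as ours appears in [19] for $\ell_\infty$-nonexpansive maps. Section 4 obtains it for actual markets.

## 2 Ascending Prices in WGS Exchange Markets

In this section the oracle reports a scale-invariant WGS excess demand function $z$, which may be discontinuous. Put

$$\eta=\varepsilon/4,\qquad U=4m/\eta,\qquad \mu=\eta/(100m).$$

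The algorithm keeps nominal prices $p$ and a step function $P(\omega)$, $\omega\in[0,1)$, of posted prices. Define

$$\bar z=\int_0^1z(P(\omega))\,d\omega,\qquad e_j=p_j(\bar z_j-\eta).$$

To *raise $S$ by $x\in[1,2]$* means to multiply $p_j$ by $x$ and $P_j(\omega)$ by $X(x,\omega)$ for all $j\in S$. There are two modes.

- In the *plain mode*, $X(x,\omega)=x$ and we set $\kappa=0$. Then $P(\omega)=p$ throughout.
- In the *mixed mode*, we are given $0<\kappa\le\eta/(10^6m^2U)$ and use $X(x,\omega)=1+\delta\lfloor(x-1)/\delta+\omega\rfloor$. Here $\delta=2/Q$, where $Q$ is the least odd integer above $8(N+1)/\kappa$. The number $N$ is the round bound of Lemma 2.1, which depends only on $m$ and $\varepsilon$.

In the mixed mode $|X-x|<\delta$. So in both modes, during the first $N+1$ rounds,

$$p/(1+\kappa)\le P(\omega)\le(1+\kappa)p.\tag{2}$$

For a given set $S$, let $\bar z(x)$ be the value of $\bar z$ after raising $S$ by $x$. With $p$ the prices before the raise, put

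$$F(x)=\max_jp_j\,|\bar z_j(x)-\bar z_j|.$$

By WGS and scale invariance, $\bar z_j(x)$ is non-increasing for $j\in S$ and non-decreasing for $j\notin S$. Thus $F$ is non-decreasing, and $F(1)=0$.

> **Algorithm 1: Ascend.** A tilde denotes an estimate with error at most $\mu$.
>
> 1. Start with $p=P(\omega)=p^0$, for any $p^0\in[1,1+\kappa]^m$.
> 2. Let $M=\max_j\tilde e_j$. If $M\le\eta$, return $p$ and $P$.
> 3. Divide $(M/2,M)$ into $m$ open intervals of equal length. Choose one containing no $\tilde e_j$, and let $\theta$ be its midpoint. Put $S=\{j:\tilde e_j>\theta\}$ and $g=M/(20m)$.
> 4. If $\tilde F(2)\le3g$, let $x=2$. Otherwise bisect $[1,2]$ until $2g\le\tilde F(x)\le3g$.
> 5. Raise $S$ by $x$ and go to Step 2.

The interval in Step 3 exists because one of the $m$ estimates equals $M$. Call $x$ *safe* if $F(x)\le4g$. Since $\mu\le g/5$, the chosen $x$ is safe, and either $x=2$ or $F(x)\ge g$. The next three claims apply to every safe raise, whether or not it is the one carried out.

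**Claim 2.1.** *Let $x$ be safe and $\hat e_j=p_j(\bar z_j(x)-\eta)$. For $j\in S$ we have $\theta\le\hat e_j\le e_j$, and the new value of $e_j$ is $x\hat e_j$. For $j\notin S$ we have $e_j\le\hat e_j\le\theta$, and the new value is $\hat e_j$. In particular, every good that has ever been raised has $e_j>0$.*

*Proof.* The empty interval has length $10g$, so $|e_j-\theta|\ge5g-\mu\ge4g$ for all $j$. Passing from $e_j$ to $\hat e_j$ moves toward $\theta$ by at most $4g$. ∎

**Claim 2.2.** *Some good has never been raised, and $p(G)\le U$.*

*Proof.* At each posted vector, $\sum_jP_j(1+z_j(P))=P(G)$, and all terms are nonnegative. By (2),

$$|\langle p,\bar z\rangle|\le3\kappa\,p(G).\tag{3}$$

Hence $e(G)\le-\eta\,p(G)/2<0$. Raised goods have $e_j>0$, so some good is unraised. An unraised good has $e_j\ge-(1+\kappa)(1+\eta)\ge-2$. Therefore $\eta\,p(G)/2\le2m$. ∎

**Claim 2.3.** *If the market satisfies (C) and $p^*\ge\mathbf 1$ is an equilibrium, then $p\le(1+\kappa)^{2m}p^*$.*

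*Proof.* Let $k=\log(1+\kappa)$ and $d=\log p-\log p^*$. Unraised goods have $d_j\le k$. If $\max_jd_j>2mk$, then $d$ has a top set $T$ that consists of raised goods and has gap greater than $2k$.

By (2), $T$ is a top set of $\log P(\omega)-\log p^*$ for every $\omega$. By (C), its surplus at $P(\omega)$ is at most zero. But the average surplus of a raised good is at least

$$p_j\Big(\frac{1+\eta}{1+\kappa}-(1+\kappa)\Big)>0,$$

a contradiction. ∎

A raise can enlarge the surpluses in $S$ by the factor $x$. We use a potential with second derivative $1/y^2$, so that the cost of this growth does not depend on the size of the surpluses.

**Lemma 2.1.** *Algorithm 1 stops after at most $N=O(m^3\log(m/\varepsilon))$ rounds.*

*Proof.* Divide the rounds into epochs. An epoch that starts with $M=M_0$ lasts as long as $M>M_0/2$. Initially $M\le3m$, and $M>\eta$ in every round. So there are $O(\log(m/\varepsilon))$ epochs.

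Fix an epoch, let $\Delta=M_0/8$, and define

$$\Psi=\sum_j\phi(e_j),\qquad \phi(y)=\begin{cases}y/\Delta-1-\ln(y/\Delta)&y\ge\Delta,\\0&y<\Delta.\end{cases}$$

Then $\Psi\ge0$, and $\Psi\le16m$ when the epoch starts. In each round of the epoch,

$$\theta\ge2\Delta,\qquad \theta/(20m)\le g\le\theta/2,\qquad \max_je_j\le3\theta.$$

Write $\phi(y)=h(y)+\phi'(\theta)y$. Since $h'(y)=1/\theta-1/\max(y,\Delta)$, the function $h$ is convex with its minimum at $\theta$. The change of $\Psi$ in the round has three parts.

First, passing from $e$ to $\hat e$ increases no $h(e_j)$, by Claim 2.1. If $x<2$, some coordinate moves toward $\theta$ by at least $g$ without crossing it. On $[\theta-g,\theta+g]$ we have $h''\ge1/(4\theta^2)$. By convexity, this coordinate lowers $h$ by at least $g^2/(8\theta^2)\ge1/(3200m^2)$.

Second, multiplying $\hat e_j$ by $x$ for $j\in S$ increases $h$ by at most $(x-1)\hat e_j/\theta\le3\log x$.

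Third, $e(G)$ increases by at most $6\kappa U$, by (3). As $0\le\phi'(\theta)\le8/\eta$, the linear term increases by at most $48\kappa U/\eta\le1/(6400m^2)$.

So, both for $x<2$ and for $x=2$, the change of $\Psi$ is at most

$$4|S|\log x-\frac1{6400m^2}.$$

Over the whole run, $\sum|S|\log x\le m\log U$ by Claim 2.2. Summing over all rounds and epochs proves the lemma. ∎

**Theorem 2.1.** *Algorithm 1 uses only an approximate oracle and has the following guarantees.*

*(a) Let demand be unique, continuous and WGS. Suppose $|\partial s_i/\partial p_j|<2^{D_2}$ on $[1,16m/\varepsilon]^m$, or suppose (A1) and (A2) hold. The plain mode returns a $(1+\varepsilon)$-approximate equilibrium after*

$$O\big(m^3\log(m/\varepsilon)\,(D_2+\log(m/\varepsilon))\big)$$

*queries, in time polynomial in this bound.*

*(b) For any WGS demand function, the mixed mode returns $p$ and $P$ satisfying (2) and $\bar z\le\varepsilon\mathbf 1$. Its running time is polynomial in $m$, $\log(1/\varepsilon)$, $\log(1/\kappa)$ and the encoding length of $p^0$.*

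*Proof.* At termination, $\bar z_j\le2\eta+\mu\le\varepsilon$ because $p_j\ge1$. It remains to bound the cost of Step 4. The bisection maintains an interval with $F<2.2g$ at its left end and $F>2.8g$ at its right end.

In (a), $F$ is continuous. By Claims 2.2 and 2.3, all safe raises stay in the box where the derivative bound holds. The quantity $p_j\bar z_j(x)$ is the new surplus of $j$, divided by $x$ if $j\in S$. So $F$ is Lipschitz with constant $(2^{D_2}+1)U$ on the safe interval. Since $g>\eta/(20m)$, the bisection ends after $O(D_2+\log(m/\varepsilon))$ steps.

In (b), $X(x,\omega)$ and $X(x',\omega)$ differ on a set of measure at most $|x-x'|/\delta$. At every trial vector, $0\le p_j(1+z_j)\le3U$. So $F$ is Lipschitz with constant $3U/\delta$. Each raise adds at most one step to $P$, so an evaluation of $F$ costs at most $N+1$ queries.

In both cases oracle precision $\mu/4$ suffices. Every price is its initial value times at most $N$ rationals of polynomial length. ∎

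## 3 Locating an Exact Equilibrium

We now assume only (C) and (A1), and use an exact oracle. We work with logarithmic prices and write $\mathcal S[q]=\mathcal S(2^q)$.

By (C) and (1), every $s\in\mathcal S[q]$ satisfies $\langle s,v-q\rangle\ge0$ for all equilibria $2^v$. These cuts shrink the volume of a search region, but they need not shrink its diameter. For example, a strong substitution effect between two goods can dominate every answer.

We show that, with random queries, the volume can become tiny only when the price ratio of some two goods is nearly determined. We then fix that ratio and treat the pair as one good.

### 3.1 Composite Goods

A *contraction* consists of a partition of $G$ into *blocks* and an affine space

$$H=c+\{y:y\text{ is constant on each block}\}.$$

Thus price ratios inside each block are fixed, as in Hicks' composite commodity. Let $E(H)$ be the set of $y\in H$ for which some $s\in\mathcal S[y]$ has $s(B)=0$ for every block $B$. This set is closed and invariant under adding multiples of $\mathbf 1$.

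**Lemma 3.1.** *Let $y\in E(H)$ and $q\in\mathbb R^m$. Let $T$ be a union of blocks that is a top set of $y-q$ with gap $g$. If some $s^0\in\mathcal S[q]$ has $s^0(T)=0$, then $y-t\mathbf 1_T\in E(H)$ for all $0\le t\le g$.*

*Proof.* We adapt Minty's argument. Since $E(H)$ is closed, we may assume $0<t<g$. Fix a vector $a$ that is constant on blocks. For small $\nu>0$, let $r=y-t\mathbf 1_T-\nu a$ and take any $s\in\mathcal S[r]$.

The set $T$ is a top set of both $y-r$ and $r-q$. The two forms of (C) give $s(T)=0$.

Let $W$ be a top set of $a$. Each of $W\cap T$ and $W\cup T$ is a union of blocks. Each is empty, equal to $G$, or a top set of $y-r$. By (C),

$$s(W)=s(W\cap T)+s(W\cup T)-s(T)\ge0.$$

Hence $\langle s,a\rangle\ge0$ by (1). Letting $\nu\to0$ gives an $s\in\mathcal S[y-t\mathbf 1_T]$ with $\langle s,a\rangle\ge0$.

Since $a$ was arbitrary, no hyperplane strictly separates $0$ from the compact convex set $\{(s(B))_B:s\in\mathcal S[y-t\mathbf 1_T]\}$. So this set contains $0$. ∎

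**Lemma 3.2.** *For every contraction $H$, the set $\{y\in E(H):y\ge0\}$ has a least element $v^H$, and $\min_jv^H_j=0$.*

*Proof.* We first show that $E(H)$ is nonempty. Write $y(t)=c+\sum_Bt_B\mathbf 1_B$, where all $t_B\in[-Y,Y]$. Apply Kakutani's theorem to

$$(t,f)\mapsto\arg\max_{t'}\langle t',f\rangle\times\{(s(B))_B:s\in\mathcal S[y(t)]\}.$$

This gives $t$ and $s\in\mathcal S[y(t)]$ such that $t_B=Y$ whenever $s(B)>0$, and $t_B=-Y$ whenever $s(B)<0$.

Suppose some $s(B)\neq0$. Then both signs occur, so the sorted values $t_B$ have a gap of at least $2Y/m$. The union $T$ of the blocks below this gap has $s(T)<0$. For large $Y$, it is a top set of $v-y(t)$, where $2^v$ is a fixed equilibrium. This contradicts (C).

Next, let $y,y'\in E(H)$. While $y-y'$ has a positive maximum, lower $y$ on the set where the maximum is attained, until that value reaches the next value or zero. The point stays in $E(H)$ by Lemma 3.1, or by translation invariance if the set is all of $G$. The process ends at $\min(y,y')$.

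So $E(H)$ is closed under minima, and a minimizer of $y(G)$ over its nonnegative part is the least element. Translation invariance gives $\min_jv^H_j=0$. ∎

For singleton blocks, Lemma 3.2 gives the *least equilibrium* $p^*\ge\mathbf 1$. The next lemma shows that fixing nearly correct ratios moves $v^H$ only a little, however ill-conditioned the market is.

**Lemma 3.3.** *Let $H'\subseteq H$ be contractions, and let $c\in H'$. Let $w$ be the sum, over the blocks of $H'$, of the spread of $c-v^H$ on that block. Then $\|v^{H'}-v^H\|_\infty\le w$.*

*Proof.* Start with $y=v^{H'}$. While $y-v^H$ has a top set that is a union of blocks of $H'$, lower $y$ on this set until its gap closes. Lemma 3.1, with $q=v^H$, keeps $y$ in $E(H')$. Each step reduces the number of distinct values and preserves the spreads on the blocks.

At the end, every remaining gap lies within the range of values of some block. So $\operatorname{sp}(y-v^H)\le w$. After a translation, $v^H\le y\le v^H+w\mathbf 1$. Hence $v^{H'}\le v^H+w\mathbf 1$.

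For the other direction, start with $y=v^H$ and close the gaps of those top sets of $y-v^{H'}$ that are unions of blocks of $H'$. Lemma 3.1, with $q=v^{H'}$, keeps $y$ in $E(H)$. The same argument gives $v^H\le v^{H'}+w\mathbf 1$. ∎

### 3.2 The Framework

The algorithm maintains a contraction $H$ and a set $R$ with one representative from each block. Good 1 is always a representative. A vector in $\mathbb R^R$ extends uniquely to a point of $H$.

We work in the space $V=\{y\in\mathbb R^R:y_1=0\}$, and put $\mathbb B=\{y\in V:\operatorname{sp}(y)\le1\}$. The unknown *target* is

$$u=(v^H_a-v^H_1)_{a\in R}\in V.$$

The algorithm also maintains a convex body $K\subseteq V$. Its *widths*

$$w_{ab}=\max_{y\in K}(y_a-y_b)-\min_{y\in K}(y_a-y_b)$$

form a metric on $R$.

For a sufficiently large constant $C$, set

$$\Lambda=\log(D_1/\varepsilon)+\log^2m,\qquad N=\lceil Cm\Lambda\rceil,\qquad n=10^4mN,\qquad \gamma=\frac1{200nm^3N},$$

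$$\Gamma=\frac{8m^2}\gamma,\qquad \ell=\lceil\log m\rceil,\qquad \tau_h=\frac\varepsilon{2m}\,\Gamma^{h-\ell}\quad(0\le h\le\ell).$$

The *level-$h$ components* are the connected components of the graph on $R$ with an edge $ab$ whenever $w_{ab}\le\tau_h$. Let $r_h$ be $|R|$ minus the number of these components. If $r_0\ge1$, then some $h<\ell$ satisfies $r_{h+1}\le2r_h$, since otherwise $r_\ell>2^\ell\ge m$.

> **Algorithm 2: Contract.** Start with singleton blocks and $K=2D_1\mathbb B$. While $|R|>1$, perform the applicable step below. Give up after $N$ cuts.
>
> **Cut** (if $r_0=0$).
> 1. Let $q$ be the average of $n$ independent uniform points of $K$. Query its extension to $H$.
> 2. For $a\in R$, let $f_a$ be the total surplus of the block of $a$.
> 3. If $f=0$, replace it by $\mathbf 1_{\{a\}}-\mathbf 1_{\{b\}}$, where the block of $a$ contains a cheapest good and $b\ne a$.
> 4. Replace $K$ by $\{y\in K:\langle f,y-q\rangle\ge0\}$.
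>
> **Merge** (if $r_0\ge1$).
> 1. Choose $h<\ell$ with $r_{h+1}\le2r_h$, and any point $c\in K+\tau_0\mathbb B$.
> 2. Merge the blocks of each level-$h$ component, fixing their price ratios as in $c$. Keep one representative for each new block.
> 3. Let $L$ be the projection of $K$ onto the remaining coordinates. Replace $K$ by $L+\rho\mathbb B$, where $\rho=8m\tau_h$.
>
> When one block remains, return its prices, scaled so that the smallest is 1.

**Claim 3.1.** *In every cut, $f\ne0$, $f(R)=0$, and $f(T)\ge0$ for each top set $T$ of $u-q$.*

*Proof.* If $f$ was not replaced, this follows from (C). Otherwise the extension of $q$ lies in $E(H)$, so $0\le v^H\le q-(\min_jq_j)\mathbf 1$. Equality holds at a cheapest good. Its representative $a$ therefore maximizes $u-q$ and belongs to every top set. ∎

Call a cut *good* if both of the following hold:

1. $|(u_a-q_a)-(u_b-q_b)|\ge2\gamma w_{ab}$ for all $a\ne b$.
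2. After an affine map that gives the uniform distribution on $K$ identity covariance, $q$ is within distance $1/10$ of the centroid.

**Claim 3.2.** *Given the past, a cut is good with probability at least $1-1/(50N)$. A good cut removes at least a quarter of the volume of $K$.*

*Proof.* A convex body contains the two cones over any of its sections, with apexes at the two extremes. It follows that, for uniform $y\in K$, a linear function of width $w$ has density at most $m/w$.

Conditioning on all samples but one, we see that $q_a-q_b$ has density at most $nm/w_{ab}$. The target $u$ is determined before the samples are drawn. So condition 1 fails with probability at most $\binom m2\,4\gamma nm\le1/(100N)$.

The expected squared distance in condition 2 is at most $m/n$. By Markov's inequality, condition 2 fails with probability at most $1/(100N)$.

Finally, in this normalization, a halfspace containing a point at distance $t$ from the centroid contains at least a fraction $1/e-t$ of the volume [2, Theorem 3]. We have $1/e-1/10>0.26$. ∎

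The central invariant is that $K$ keeps room around the target in proportion to its own widths. Put

$$A(K)=\{y\in V:|y_a-y_b|\le w_{ab}\text{ for all }a,b\}.$$

**Lemma 3.4.** *As long as all cuts are good, $K$ contains $u+\gamma A(K)$ and $u+\gamma\tau_0\mathbb B$. Moreover, a merge at level $h$ moves $v^H$ by at most $2r_h\tau_h$ in the maximum norm.*

*Proof.* Initially $u\in D_1\mathbb B$ and $A(K)=4D_1\mathbb B$, so both inclusions hold.

Consider a good cut and a point $y\in u+\gamma A(K)$. By condition 1, the coordinates of $y-q$ are in the same strict order as those of $u-q$. Claim 3.1 and (1) show that $y$ survives the cut. Widths only decrease, which gives the first inclusion. All widths exceeded $\tau_0$ before the cut, which gives the second.

Now consider a merge. On a component with $k\ge2$ members, $c-u$ has spread at most $(k-1)\tau_h+\tau_0\le2(k-1)\tau_h$. Lemma 3.3 gives the stated bound on the movement of $v^H$. Let $\bar u$ be the projection of $u$, and let $u'$ be the new target. Then

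$$u'-\bar u\in(\rho/2)\mathbb B.$$

Every $y\in A(L)$ extends to a point of $A(K)$: for a deleted coordinate $b$, put $y_b=\min_a(y_a+w_{ab})$. Hence

$$L\supseteq\bar u+\gamma A(L).\tag{4}$$

The new body $K'=L+\rho\mathbb B$ has widths $w_{ab}+2\rho$. For $y\in A(K')$, put $y'_a=\min_b(y_b+w_{ab})$. Then $|y'_a-y'_b|\le w_{ab}$ and $0\le y_a-y'_a\le2\rho$. So $A(K')\subseteq A(L)+2\rho\mathbb B$, and

$$u'+\gamma A(K')\subseteq\bar u+\gamma A(L)+(\rho/2+2\gamma\rho)\mathbb B\subseteq K'.$$

Also $u'+(\rho/2)\mathbb B\subseteq K'$, which gives the second inclusion. ∎

Enlarging the body in a merge undoes some of the progress. The choice of $h$ makes this loss proportional to the number of coordinates removed.

**Lemma 3.5.** *As long as all cuts are good, a merge that removes $r=r_h$ coordinates multiplies the volume by at most $\big(15m\Gamma/(\gamma\tau_0)\big)^r$. Volume is always measured in the current dimension.*

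*Proof.* Let a convex body of dimension at most $m$ contain a segment of length $\lambda$ parallel to an axis. The length of its chords in that direction is a concave function on the projection along the axis. So its volume is at least $\lambda/m$ times that of the projection. By Lemma 3.4 we can apply this $r$ times with $\lambda=\gamma\tau_0$, which gives

$$\operatorname{vol}L\le\big(m/(\gamma\tau_0)\big)^r\operatorname{vol}K.$$

Among the remaining representatives, choose a leader in each level-$(h+1)$ component, with good 1 as one of the leaders. There are $r_{h+1}-r_h\le r$ non-leaders.

Write $y\in\rho\mathbb B$ as $y^1+y^2$, where $y^1$ is constant on each of these components and agrees with $y$ at the leader. Widths between different components exceed $\tau_{h+1}$, and $\rho=\gamma\tau_{h+1}/m$. So $y^1\in(\gamma/m)A(L)$.

The vector $y^2$ is supported on the non-leaders and has entries in $[-\rho,\rho]$. Divide this range of vectors into at most $(2\Gamma)^r$ cubes of side $\rho/\Gamma=\gamma\tau_h/m$. All widths of $L$ exceed $\tau_h$, so each cube lies in a translate of $(\gamma/m)A(L)$.

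By (4), $L+\rho\mathbb B$ is covered by $(2\Gamma)^r$ translates of $(1+2/m)L$. Its volume is thus at most $e^2(2\Gamma)^r\operatorname{vol}L$. Since $2e^2<15$, the lemma follows. ∎

**Lemma 3.6.** *If all cuts are good, Algorithm 2 ends after fewer than $N$ cuts. Its output satisfies $\|\log p-\log p^*\|_\infty\le\varepsilon$.*

*Proof.* The merges remove fewer than $m$ coordinates in total. Also, $K$ always contains a cube of side $\gamma\tau_0$. After $t$ cuts we therefore have

$$(\gamma\tau_0)^m\le\operatorname{vol}K\le(4D_1)^m\Big(\frac34\Big)^t\Big(\frac{15m\Gamma}{\gamma\tau_0}\Big)^m.$$

Since $\log\Gamma=O(\log N)$, this gives

$$t=O\big(m\log(D_1/\varepsilon)+m\log m\log N\big)=O(m\Lambda\log C).$$

Here we used $\log m\log\Lambda\le\sqrt\Lambda\log\Lambda=O(\Lambda)$. For large $C$ the bound is less than $N$.

By Lemma 3.4, $v^H$ moves by at most $2m\tau_\ell=\varepsilon$ in total. It starts at $\log p^*$. When one block remains, it equals $\log p$. ∎

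### 3.3 Precision and Representation

We now show that the algorithm can be run with finite precision. Let $\xi=\gamma\tau_0/(1000mD_1)$. The enlargements $\rho$ sum to at most 1, so $K\subseteq3D_1\mathbb B$ at all times.

**Sampling.** With rational cuts, $K$ is a projection of a polytope of polynomial encoding length. Indeed, a cut adds one inequality, and a merge adds $O(m)$ variables and $O(m^2)$ inequalities. Widths and membership can be computed by linear programming.

Polynomial-time sampling from convex bodies [9] gives a rational point that can be coupled to a uniform point. We require the two to be within $\xi$ in the maximum norm, except with probability $1/(100nN)$. By the density bound in Claim 3.2, moving $q$ by $\xi$ changes the fraction cut off by at most $m\xi/(\gamma\tau_0)\le1/1000$. A good cut still removes a quarter of the volume.

**Prices.** For the representatives we post floating-point prices whose logarithms are within $\xi$ of $q$. In a good cut this does not change the order of $u-q$. In a merge we choose $c$ so that every $2^{c_a}$ is a floating-point number. Then the ratios inside blocks are represented exactly, and every query lies exactly in $H$. Each price is a rational of polynomial length times a power of two with an exponent of $O(\log(mD_1))$ bits.

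**Cuts.** In a good cut, let $y\in u+\gamma A(K)$. The coordinates of $y-q$ are at least $\gamma\tau_0/2$ apart. Each $f_a$ is a difference of two consecutive partial sums, and these are nonnegative by Claim 3.1. So $\|f\|_1\le2\sum_Tf(T)$, where $T$ runs over the top sets. By (1),

$$\langle f,y-q\rangle\ge\gamma\tau_0\|f\|_1/4.$$

Since $\|y-q\|_\infty\le7D_1$, the point $y$ still survives if we replace $f/\|f\|_1$ by a rational vector within $\ell_1$-distance $\xi$.

The total failure probability is at most $1/50+1/100$. We have proved the main theorem.

**Theorem 3.1.** *Consider any market satisfying (C) and (A1), and let $p^*$ be its least equilibrium. Given $D_1$, $\varepsilon$ and an exact oracle with arbitrary tie-breaking, Algorithm 2 makes*

$$O\big(m\log(D_1/\varepsilon)+m\log^2m\big)$$

*queries and runs in time polynomial in $m$ and $\log(D_1/\varepsilon)$. With probability at least $0.9$, it returns prices $p$ with*

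$$p^*/(1+\varepsilon)\le p\le(1+\varepsilon)p^*.$$

**Corollary 3.1.** *In a WGS market satisfying (A1) and (A2), a $(1+\varepsilon)$-approximate equilibrium can be found with probability at least $0.9$ using $O(m(D_1+D_2+\log(1/\varepsilon)+\log^2m))$ exact queries.*

*Proof.* Run Algorithm 2 with accuracy $\varepsilon/(m2^{D_1+D_2})$, and truncate the prices at $2^{D_1}$. By (A2), every surplus is at most $\varepsilon$. ∎

## 4 A Lower Bound

Fix an integer $Z\ge2$, a step $h>0$ and a weight $0<\lambda\le1$. The hidden parameter is a vector $v\in\{0,h,\dots,(Z-1)h\}^m$. Let $\zeta_1,\dots,\zeta_m$ be independent and uniform on $[0,h/3]$. For $q=\log p$, define

$$\pi_j(q)=\Pr[\,j\text{ maximizes }v_k+\zeta_k-q_k\text{ over }k\,],\qquad s_j(p)=\lambda\big(\pi_j(q)\,p(G)-p_j\big).$$

This is the surplus of a market with $m+1$ agents. For each $j$, one agent owns $1-\lambda$ units of good $j$ and wants only that good. The last agent owns $\lambda$ units of every good and has the unit expenditure function

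$$c(p)=2^{\mathbb E\min_k(q_k-v_k-\zeta_k)}.$$

This is a geometric mean of concave, non-decreasing functions of degree one, so it has the same properties. It belongs to the concave utility $\inf_p\langle p,x\rangle/c(p)$. By Shephard's lemma, the agent spends the fraction $\partial\log c/\partial q_j=\pi_j$ of her budget on good $j$.

Call good $j$ *active* at $q$ if $v_j-q_j\ge\max_k(v_k-q_k)-h/3$. Inactive goods have $\pi_j=0$.

**Claim 4.1.** *The market is WGS and has an equilibrium. Every equilibrium $2^q$ satisfies $\operatorname{sp}(v-q)\le h/3$, and hence $\operatorname{sp}(q)\le Zh$. If $h\le1$, then $|\partial s_i/\partial p_j|<10\lambda m/h$ on $[1,2]^m$.*

*Proof.* Raising other prices lowers neither $\pi_j$ nor $p(G)$, which gives WGS. The function

$$\mathbb E\max_k(v_k+\zeta_k-q_k)+\log\sum_k2^{q_k}$$

is invariant under adding multiples of $\mathbf 1$ and is at least $\operatorname{sp}(q)$. So it has a minimizer. Its gradient has entries $p_j/p(G)-\pi_j$, so the minimizer is an equilibrium. At any equilibrium all goods are active, which gives the spread bounds.

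Finally, $\pi$ is continuously differentiable, and $|\partial\pi_i/\partial q_j|$ is at most the noise density $3/h$. Thus $|\partial s_i/\partial p_j|\le\lambda(1+6m/(h\ln2))$ on $[1,2]^m$. ∎

**Lemma 4.1.** *Let $Z\ge(2m)^{16}$, and let $v$ be uniformly random. Suppose an algorithm makes $N$ exact queries and, with probability at least $1/2$, outputs a vector at which at least $3m/4$ goods are active. Then $N\ge m\log Z/(8\log(2m))$.*

*Proof.* We may fix the algorithm's random choices. Regard the output as one more query.

If $i$ and $j$ are both active at $q$, then $v_i-v_j$ is the multiple of $h$ nearest to $q_i-q_j$. So $q$ and the active set determine the oracle's answer.

We encode the run while maintaining a partition of the goods into classes, within which all differences of $v$ are known. Initially the classes are singletons. For each query, list one active good from every class that contains one, and then merge these classes.

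The list determines all differences in the merged class. That class contains a maximizer of $v-q$, so the list also determines the active set and the answer.

A list of length $k$ reduces the number of classes by $k-1$. All lists together therefore contain at most $N+m$ names. If we mark the last name of each list, there are at most $(2m)^{N+m+1}$ encodings.

The encoding of a successful run fixes at least $3m/4-1\ge m/4$ independent differences of $v$. Hence

$$1/2\le(2m)^{N+m+1}Z^{-m/4}.$$

This gives $N\ge m\log Z/(4\log(2m))-m-2$. Since $m+2\le2m\le m\log Z/(8\log(2m))$, the lemma follows. ∎

**Theorem 4.1.** *The following bounds hold for WGS markets with continuously differentiable demand. They apply to all randomized algorithms that use an exact oracle and succeed with probability at least $1/2$.*

*(a) Let $D_1/\varepsilon\ge(2m)^{20}$. Under (A1), finding prices within a factor $1+\varepsilon$ of an equilibrium requires $\Omega(m\log(D_1/\varepsilon)/\log m)$ queries.*

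*(b) Let $\varepsilon\le1/8$ and $2^{D_2}/\varepsilon\ge(2m)^{20}$. Under (A1) and (A2) with $D_1=1$, finding a $(1+\varepsilon)$-approximate equilibrium requires $\Omega(m(D_2+\log(1/\varepsilon))/\log m)$ queries.*

*Proof.* For (a), take $\lambda=1$, $h=20\varepsilon$ and $Z=\lfloor D_1/h\rfloor$. By Claim 4.1, (A1) holds, and a correct output $2^q$ has $\operatorname{sp}(v-q)\le h/3+3\varepsilon<h/2$. Rounding each $q_j-q_1$ to the nearest multiple of $h$ gives $v-v_1\mathbf 1$, where all goods are active. Apply Lemma 4.1.

For (b), take $\lambda=8\varepsilon$, $Z=\lfloor2^{D_2}/(80\varepsilon m)\rfloor$ and $h=1/Z$. Claim 4.1 gives (A1) and (A2).

Let $J$ be the active set at a correct output $p$. Then $s_j\le\varepsilon p_j$ on $J$, and $s_j=-8\varepsilon p_j$ elsewhere. So $8p(G\setminus J)\le p(J)$. Since $\operatorname{sp}(v)<1$, every inactive good costs at least half as much as every active good. Thus $|G\setminus J|\le|J|/4$, and Lemma 4.1 applies. ∎

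## 5 Exchange Markets with Spending Constraint Utilities

Here each agent has finitely many *segments*. A segment $\sigma$ belongs to a good $j(\sigma)$, and has a positive integer rate $u_\sigma$ and a rational cap $B_\sigma>0$. An agent's segments for the same good have different rates. Her caps sum to at least 1, so she can spend her whole budget.

At prices $p$, she chooses budget fractions $\alpha_\sigma\in[0,B_\sigma]$ that sum to 1 and maximize $\sum_\sigma\alpha_\sigma\beta_\sigma(p)$. Here $\beta_\sigma(p)=u_\sigma/p_{j(\sigma)}$ is the bang-per-buck. Linear utilities are the case of one segment of cap 1 for each desired good.

We assume that an equilibrium with positive prices exists. The algorithm knows only $m$ and a bound $L\ge m$ on the encoding length of the market.

**Claim 5.1.** *Spending constraint markets satisfy (C).*

*Proof.* Scale $p'$ so that $p'>p$ on $T$ and $p'<p$ elsewhere. Fix an agent with endowment $w$. Let $\alpha$ and $\alpha'$ be the fractions of her budget spent on $T$ at $p$ and at $p'$.

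Suppose $\alpha'>\alpha$. Then the fraction grows on some segment $\sigma$ in $T$, and falls on some segment $\sigma'$ outside $T$. Optimality at both price vectors gives

$$\beta_\sigma(p')\ge\beta_{\sigma'}(p')>\beta_{\sigma'}(p)\ge\beta_\sigma(p)>\beta_\sigma(p'),$$

which is impossible. So $\alpha'\le\alpha$.

Her contribution to $s(T)$ is

$$\alpha\sum_{j\notin T}w_jp_j-(1-\alpha)\sum_{j\in T}w_jp_j.$$

This does not increase when $(\alpha,p)$ is replaced by $(\alpha',p')$. Summing over the agents gives $s(T)\ge s'(T)$. ∎

A *pattern* labels each segment full, current or empty, with at least one current segment per agent. It defines the following linear system in the prices and the money spent on the segments:

- An agent's current segments have equal bang-per-buck. Her full segments have at least this value, and her empty segments at most this value. These conditions are linear after clearing denominators.
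- A full segment receives $B_\sigma$ times the agent's budget, and an empty segment receives nothing. A current segment receives an amount between these two.
- All budgets are spent, good $j$ receives $p_j$, and $p\ge\mathbf 1$.

Every solution is an equilibrium. Every equilibrium with $p\ge\mathbf 1$ solves the system of some pattern.

We use two standard facts about rational linear systems of encoding length $k$ [18]. Their vertices have encoding length $\operatorname{poly}(k)$. Also, a point that violates each constraint by at most $\nu\le2^{-\operatorname{poly}(k)}$ lies within distance $2^{\operatorname{poly}(k)}\nu$ of a solution.

In the system of a pattern for $p^*$, every solution minimizing $p(G)$ has prices $p^*$. So the numerators and denominators of $p^*$ are at most $2^b$, for a known bound $b=\operatorname{poly}(L)$. Continued fractions recover $p^*$ from any $p$ with $\|p-p^*\|_\infty<2^{-2b-1}$.

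**Lemma 5.1.** *Run the mixed mode of Algorithm 1 from $p^0_j=1+2^{-jL'}$, where $L'=L+\lceil\log(1/\kappa)\rceil$. Then no agent has a tie at any posted prices. For suitable $\varepsilon,\kappa=2^{-\operatorname{poly}(L)}$, the output satisfies $\|p-p^*\|_\infty<2^{-2b-1}$.*

*Proof.* Every factor $X(x,\omega)$ is a ratio of odd integers. So the 2-adic valuation of the posted price of good $j$ is always $-jL'$. A ratio of two rates has valuation of absolute value less than $L$. It therefore never equals the price ratio of two different goods, and there are no ties.

Without ties, a segment receives the smaller of its cap and the fraction left over by better segments. Raising the prices of other goods can only shrink the set of better segments and enlarge the budget. Thus demand is WGS on tie-free price vectors. These are the only vectors compared in the analysis of the raises, so Theorem 2.1(b) applies. Claims 2.3 and 5.1 give

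$$p\le(1+\kappa)^{2m}p^*.\tag{5}$$

For an agent, let $t(p)$ be the largest $t$ such that her segments with $\beta_\sigma(p)\ge t$ have total cap at least 1. At prices $p$, the segments above $t(p)$ are filled and those below it are unused.

At the output $p$, label a segment full if $\beta_\sigma(p)>(1+\kappa)^2t(p)$, and empty if $\beta_\sigma(p)<t(p)/(1+\kappa)^2$. Label all other segments current. By (2), both $t$ and $\beta_\sigma$ change by a factor of at most $1+\kappa$ between $p$ and $P(\omega)$. So at every $P(\omega)$, the full segments are filled and the empty segments are unused.

Now average the spending over $\omega$. Good $j$ receives at most $(1+\kappa)(1+\varepsilon)p_j$, and all goods together receive at least $p(G)/(1+\kappa)$. Budgets at $P(\omega)$ are within a factor $1+\kappa$ of those at $p$. Hence $p$ and the averaged spending violate the system of this pattern by at most $2^{O(L)}(\varepsilon+\kappa)p(G)$. By (5), $p(G)\le2m2^b$.

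It follows that $p$ is within $2^{\operatorname{poly}(L)}(\varepsilon+\kappa)$ of an equilibrium $p'\ge\mathbf 1$. Since $p'\ge p^*$, this bounds $p-p^*$ from below. Inequality (5) bounds it from above. ∎

**Theorem 5.1.** *In a spending constraint exchange market, the least equilibrium prices can be computed exactly from aggregate demand queries alone, with arbitrary tie-breaking.*

*(a) The ascending Algorithm 1, followed by continued fraction rounding, does so deterministically in time polynomial in $m$ and $L$.*

*(b) Given a bound $b$ on the bit length of these prices, Algorithm 2 with the same rounding does so with probability at least $0.9$. It uses $O(m(b+\log^2m))$ queries and polynomial time.*

*Proof.* Part (a) follows from Lemma 5.1 and Theorem 2.1(b). For part (b), apply Claim 5.1 and Theorem 3.1 with $D_1=b$ and $\varepsilon=2^{-3b-2}$. ∎
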